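\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Graphs much smaller than their automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha(G)$ be the least order of a graph whose automorphism group is isomorphic to the finite group $G$. Deligeorgaki showed that $\alpha(G)\le |G|$ outside four infinite families and 17 small groups. We prove that $\alpha(G)\le\frac23|G|+O(1)$ outside an explicit list of families, and that the factor $\frac23$ is best possible. On the additional families, $\alpha(G)$ is $|G|$ or $\frac34|G|+O(1)$. We also characterise the groups for which $|G|/\alpha(G)$ is bounded.
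\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Frucht \cite{Fru}, each finite group $G$ is isomorphic to the automorphism group of a finite graph. We write $\alpha(G)$ for the least number of vertices of such a graph. This number is known for abelian groups \cite{Arl}, generalised quaternion groups \cite{GGL}, semidihedral groups \cite{LZ} and several other families; recent work, including work on modular $p$-groups, is listed in \cite{SM}. For general groups, Babai \cite{Bab} proved that $\alpha(G)\le2|G|$ unless $G$ is $C_3$, $C_4$ or $C_5$. The best general bound so far is due to Deligeorgaki \cite[Theorem 1]{Del}: $\alpha(G)\le|G|$ unless $G$ is as in $iv)$ below or is one of 17 listed groups of order at most 25. Here we determine the next two values of the ratio $\alpha(G)/|G|$ below $1$, and the large groups that attain her bound.

Let $Q_{2^r}$ be the generalised quaternion group of order $2^r$. For $r\ge3$, let
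\[
W_r=\la y,w\mid y^{2^r}=1,\ w^4=y^{2^{r-1}},\ w^{-1}yw=y^{-1}\ra,
\]
a group of order $2^{r+2}$.

\begin{thm}\label{main}
There is an absolute constant $c$ such that every finite group $G$ of order $n$ satisfies at least one of the following:
\begin{enumerate}[$i)$]
\item $\alpha(G)\le\frac23n+c$;
\item $G$ is $W_r$ for some $r\ge3$;
\item $G$ belongs to one of the following families:
\begin{itemize}
\item $p$-groups, $p$ odd, whose elements of order $p$ generate a non-central subgroup isomorphic to $C_p\times C_p$,
\item semidihedral $2$-groups (of order at least $16$),
\item $2$-groups with cyclic centre and a subgroup $Q_{2^r}\times C_2$ of index $2$, $r\ge3$;
\end{itemize}
\item $G$ is cyclic of order $p^k$ or $2p$, with $p$ prime and $n>2$, or $G$ is $Q_{2^r}$ or $Q_{2^r}\times C_2$, $r\ge3$.
\end{enumerate}
In case $ii)$ we have $\frac34n\le\alpha(G)\le\frac34n+c$, and in case $iii)$ we have $\alpha(G)=n$. The factor $\frac23$ cannot be lowered, since $\alpha(C_{3p})\ge2p$ for all primes $p\ge5$.
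\end{thm}

In case $iv)$ it is known that $\alpha(G)>n$. More precisely, for large $n$, $\alpha(G)=2n$ for $C_p$ and $Q_{2^r}$, and $\alpha(G)=(1+o(1))n$ for the other groups \cite{Del}. This gives the following.

\begin{corollary}
A sufficiently large group satisfies $\alpha(G)=|G|$ if and only if it is as in Theorem \ref{main}, $iii)$. The limit points of $\alpha(G)/|G|$, as $|G|\to\infty$, that lie in $[\frac23,\infty)$ are exactly $\frac23,\frac34,1$ and $2$.
\end{corollary}

Our second theorem deals with arbitrarily small proportions of $|G|$.

\begin{dfn}\label{tight}
Let $s(G)$ be the maximum of $\min\{|K_1|,|K_2|\}$ over all subgroups $K_1,K_2$ of $G$ such that $K_1\cap K_2=1$ and the set $\{K_1,K_2\}$ is invariant under conjugation. We call $G$ \emph{$k$-tight} if one of the following holds:
\begin{enumerate}[$a)$]
\item $s(G)\le k$, and $G$ has a normal metacyclic subgroup of prime-power order and index at most $k$;
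\item $G$ has a subgroup $P\rtimes R$ of index at most $k$, where $P$ has prime order, $R$ is cyclic of prime-power order coprime to $|P|$, and $1<|C_R(P)|\le k$.
\end{enumerate}
\end{dfn}

\begin{thm}\label{range}
There is an absolute constant $c'$ such that the following hold for every finite group $G$ of order $n$.
\begin{enumerate}[$i)$]
\item If $\alpha(G)\ge n/x$, where $x\ge4$, then $G$ is $k$-tight for some $k\le\exp((\log_2x)^{c'})$.
\item If $G$ is $k$-tight, then $\alpha(G)\ge n/(16k)^6$.
\end{enumerate}
\end{thm}

Thus $\alpha(G)=o(|G|)$ along a sequence of groups exactly when the least $k$ for which $G$ is $k$-tight tends to infinity.

The closest earlier results of this kind concern the minimal faithful permutation degree $\mu(G)\le\alpha(G)$. Babai, Goodman and Pyber \cite{BGP} showed that $|G|/\mu(G)$ is bounded exactly when $G$ has a cyclic subgroup of prime-power order and bounded index. The limit points of $\mu(G)/|G|$ were found in \cite{EST}. Graphs behave differently. For odd $p$, the faithful semidirect product $C_{p^{k+1}}\rtimes C_{p^k}$ has $\mu(G)\le\sqrt{p|G|}$, whereas $\alpha(G)=|G|$ by Theorem \ref{main}.

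We have not computed $c$, so Theorem \ref{main} gives no new upper bound for small groups. We also leave open whether $k$ can be taken polynomial in $x$ in Theorem \ref{range}. Both theorems use the classification of finite simple groups.

The bounds in \cite{Del} rest on graphs on which $G$ acts regularly. We use coset spaces instead, and remove unwanted automorphisms with few extra vertices. Section 2 collects known results, and Section 3 contains the general constructions. We prove Theorem \ref{range}, $i)$ in Section 4 and use it in Section 5 to obtain the upper bounds of Theorem \ref{main}. The lower bounds are proved in Section 6.

\section{Background}

All groups and graphs are finite, logarithms have base $2$, and implied constants are absolute. Throughout, $G$ is a non-trivial group of order $n$, $d(G)$ is its least number of generators, and
\[
\lambda=\log(2d(G)).
\]
Groups act on the left, $G/H$ is the set of left cosets, $G_v$ is a point stabiliser, and $a^g=g^{-1}ag$. An \emph{orbital} is an orbit on ordered pairs. The direct product of $m$ copies of $C_q$ is written $(C_q)^m$. For a $p$-group $M$, the subgroup $M^{p^j}$ is generated by the $p^j$th powers, and $\Omega_t(M)$ by the elements of order dividing $p^t$. Recall that the Frattini subgroup of a normal subgroup of $G$ lies in $\Phi(G)$.

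\begin{theorem}\label{graphs}\leavevmode
\begin{enumerate}[$a)$]
\item \textup{(Hetzel, Godsil; see \cite{God})} A group of order greater than $32$ that is neither abelian nor generalised dicyclic is the full automorphism group of one of its Cayley graphs.
\item \cite{Bab} A non-cyclic group of order at least $6$ is the automorphism group of a graph whose vertex set consists of two regular orbits.
\item \cite{Arl} The conclusion of $b)$ also holds for $C_p$, where $p\ge7$ is prime.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{groups}\leavevmode
\begin{enumerate}[$a)$]
\item \textup{(Thompson \cite[III.12.3]{Hup}, Mann \cite{Man})} A $p$-group whose abelian subgroups have rank at most $\rho$ is generated by $O(\rho^2)$ elements.
\item \cite{Gur,Luc} If each Sylow subgroup of $G$ is generated by $\delta$ elements, then $d(G)\le\delta+1$.
\item \cite[III.11.6]{Hup} If $p\ge5$, a $p$-group $P$ with $|\Omega_1(P)|\le p^2$ is metacyclic.
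\item \cite[Theorem 5.4.10]{Gor} A $2$-group with no normal subgroup $C_2\times C_2$ is cyclic, dihedral, semidihedral or generalised quaternion.
\item \textup{(Burnside)} A permutation group on $\F_p$ that contains the translations is $2$-transitive or consists of affine maps.
\end{enumerate}
\end{theorem}

A $p$-group $R$ is \emph{powerful} if $R'\le R^p$ for odd $p$, or $R'\le R^4$ for $p=2$. In the next theorem, $a)$ and $b)$ are in \cite{LM} and \cite[Chapter 2]{DDMS}, and $c)$ and $d)$ are in \cite{FA}.

\begin{theorem}\label{powerful}
Let $R$ be a powerful $p$-group.
\begin{enumerate}[$a)$]
\item Each $R^{p^j}$ is powerful, consists of $p^j$th powers, and has Frattini subgroup $R^{p^{j+1}}$. The indices $|R^{p^j}:R^{p^{j+1}}|$ are non-increasing. If $d(R)\le2$, then $R$ is metacyclic.
\item A $p$-group all of whose subgroups are generated by $\delta$ elements has a powerful characteristic subgroup of index $p^{O(\delta^2)}$.
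\item Exactly $|R:R^{p^t}|$ elements of $R$ have order dividing $p^t$. They form a subgroup if $p$ is odd, or if $p=2$ and $R=R_0^2$ with $R_0$ powerful.
\item If $g,h\in R$ have order dividing $p^{2t}$, then $g^{p^t}$ and $h^{p^t}$ commute. Hence the elements of $R^{p^t}$ of order dividing $p^t$ commute.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{meta}
Every metacyclic $p$-group has a characteristic subgroup $M$ of index at most $16$ such that, for some integer $b\ge0$, the following hold.
\begin{enumerate}[$a)$]
\item $M$ has a cyclic subgroup of index $p^b$ and a characteristic cyclic subgroup of index $p^{2b}$.
\item $\Omega_t(M)$ has exponent at most $p^t$ and order at most $p^{2t}$.
\item If $t=1\le b$ or $2t\le b$, then $\Omega_t(M)\cong(C_{p^t})^2$. If also $|M'|\le p^{b-t}$, this subgroup is central in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the group $M_0$. If $p$ is odd, then $M_0$ is powerful, and we take $M=M_0$. If $p=2$, then $\Phi(M_0)$ is powerful, and we take $M=\Phi(M_0)^2$. Let $b$ be the number of $j\ge0$ with $|M^{p^j}:M^{p^{j+1}}|=p^2$. If $M$ has exponent $p^a$, then $|M|=p^{a+b}$. Also $M^{p^b}$ is cyclic. So $a)$ and $b)$ follow from Theorem \ref{powerful}.

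For $t\le b$, both $M$ and $M^{p^{b-t}}$ have $p^{2t}$ elements of order dividing $p^t$. Thus $\Omega_t(M)$ has order $p^{2t}$ and lies in $M^{p^{b-t}}$. It is abelian if $t=1$, and also if $2t\le b$, by Theorem \ref{powerful}, $d)$. As it has rank at most $2$, it is then $(C_{p^t})^2$. Finally, each $h\in M$ acts on the cyclic group $M'$ as a power $e\equiv1\pmod p$. Hence $[g,h^{p^j}]=[g,h]^{1+e+\dots+e^{p^j-1}}\in(M')^{p^j}$, which gives the last assertion.
\end{proof}

\section{Graphs from group actions}

We begin with a version of the standard encoding of colours by layers of vertices. Its point is that only one part of the vertex set is duplicated.

\begin{construction}\label{layers}
Let $\G$ be a graph on a possibly empty set $X$, and let $Y$ be a non-empty set disjoint from $X$. Colour the pairs in $Y\times(X\cup Y)$ with elements of $\{0,1\}^\ell$. Add copies $Y_0,\dots,Y_\ell$ of $Y$, writing $y_j$ for the copy of $y$ in $Y_j$. Join $y_0$ to $y,y_1,\dots,y_\ell$. For $j\ge1$, join $y_j$ to $v\in X\cup Y$ if the $j$th digit of the colour of $(y,v)$ is $1$.

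Let $Z_1,\dots,Z_f$ be the non-empty sets among $X,Y,Y_0,\dots,Y_\ell$. Add a vertex joined to all their elements and to one new leaf. Add also a path $w_{-1},w_0,\dots,w_f$, and join $w_j$ to all of $Z_j$ for $j\ge1$.
\end{construction}

\begin{lemma}\label{encode}
With $\G,X,Y$ as above, suppose that $Y\times(X\cup Y)$ is coloured with at most $m$ colours, $m\ge2$. The group $A$ of permutations of $X\cup Y$ preserving $X$, $\G$ and the colours satisfies $\alpha(A)\le|X|+O(|Y|\log m)$.
\end{lemma}

\begin{proof}
Use Construction \ref{layers} with $\ell=\lceil\log m\rceil$. The graph has exactly two leaves, and their neighbours have different valencies. So every automorphism fixes both leaves, preserves $\bigcup Z_j$, fixes each $w_j$, and preserves each $Z_j$. The edges at $Y_0$ force it to act in the same way on all copies of $Y$. The remaining edges are preserved exactly when its action on $X\cup Y$ belongs to $A$.
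\end{proof}

\subsection*{Actions with large stabilisers}
Let $S$ be a generating set of $G$ of size $d(G)$. Let $\Omega=X\sqcup Y$ be a union of two $G$-sets, with $Y\ne\emptyset$. Let $\Delta\subseteq\Omega$ meet every orbit and have trivial pointwise stabiliser. Give each orbital in $Y\times\Omega$ that meets $\Delta\times(\Delta\cup S\Delta)$ its own colour, and give the rest of $Y\times\Omega$ one more colour. Call a permutation $\sigma$ of $\Omega$ \emph{admissible} if it preserves $X$ and the colours. For admissible $\sigma$,
\begin{equation}\label{fix}
\text{if $\sigma$ fixes $v\in\Delta\cap Y$, then $\sigma\omega\in G_v\omega$ for all $\omega\in\Delta\cup S\Delta$.}
\end{equation}
Also, any two points of $\Delta\cap Y$ may be assumed fixed by $\sigma$, after composing with an element of $G$.

\begin{lemma}\label{frame}
Suppose that
\begin{enumerate}[\textup{(F1)}]
\item each admissible permutation agrees on $\Delta$ with an element of $G$, and
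\item each admissible permutation fixing $\Delta$ pointwise fixes $S\Delta$ pointwise.
\end{enumerate}
Then $\alpha(G)\le|X|+O\big(|Y|\log(2d(G)|\Delta|)\big)$.
\end{lemma}

\begin{proof}
If an admissible $\sigma$ fixes $g\Delta$ pointwise, then (F2), applied to $g^{-1}\sigma g$, shows that it fixes $gS\Delta$ pointwise. By induction it fixes $\Omega$. With (F1), this shows that the admissible permutations are exactly the elements of $G$. Apply Lemma \ref{encode}, with $\G$ edgeless.
\end{proof}

Large subgroups with trivial intersection are also the source of the small permutation representations in \cite{BGP}. For graphs we need more specific configurations.

\begin{proposition}\label{local}
Let $q\ge2$.
\begin{enumerate}[$a)$]
\item If $G$ has a subgroup $H_1\times H_2$, where the factors have coprime orders, both at least $q$, then $\alpha(G)=O(\lambda n/q)$.
\item If $G$ has an abelian $p$-subgroup $H_1\times\dots\times H_m$, $m\ge3$, where each factor has order at least $q$ and rank at most $m-2$, then $\alpha(G)=O(\lambda nm\log m/q)$.
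\item Suppose that $G$ contains $\F_p\rtimes T$, where $T$ is a proper subgroup of $\F_p^\times$ of order $q$, or that $q$ is prime and $G$ contains $\SL_2(q)$. Then $\alpha(G)=O(\lambda n\log q/q)$.
\item $\alpha(G)=O(\lambda n/s(G))$.
\item If $A\cong(C_q)^2$ is normal in $G$ and $H\le G$ meets $A$ trivially, then $\alpha(G)\le|G:H|+O(\lambda n/q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma \ref{frame}. In $a)$--$d)$ we take $X=\emptyset$. Suppose that an admissible $\sigma$ fixes $\Delta$ pointwise and moves $\omega\in S\Delta$. By \eqref{fix}, for each $v\in\Delta$ there is $h_v\in G_v$ with $\sigma\omega=h_v\omega$. Hence
\begin{equation}\label{coset}
\text{the elements $h_v$, $v\in\Delta$, lie in one left coset of $G_\omega$ different from $G_\omega$.}
\end{equation}
In particular they are non-trivial. To prove (F2), we rule out \eqref{coset}.

$a)$ Take $Y=G/H_1\sqcup G/H_2$ and $\Delta=\{H_1,H_2\}$. Then (F1) is immediate. In \eqref{coset}, the element $h_1^{-1}h_2\in G_\omega$ has order divisible by a prime dividing $|H_1|$ and by a prime dividing $|H_2|$. This is impossible, since $|G_\omega|$ is $|H_1|$ or $|H_2|$.

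$b)$ Take $Y=\bigsqcup_jG/H_j$ and $\Delta=\{H_1,\dots,H_m\}$. If $\sigma$ fixes $H_1$ and $H_2$, then it fixes each $H_j$, by \eqref{fix} and the equality $H_1H_j\cap H_2H_j=H_j$. This gives (F1). In \eqref{coset}, the elements $h_1^{-1}h_j$ generate a subgroup of $G_\omega$ that projects onto $\la h_2\ra\times\dots\times\la h_m\ra$. This is impossible, since $G_\omega$ is abelian of rank at most $m-2$.

$c)$ In the first case take $Y=G/T$, and identify the subset $(\F_p\rtimes T)/T$ with $\F_p$. Let $\Delta$ consist of $q+1$ points of $\F_p$, including $0$ and $1$. The components of the orbital digraph of $(0,1)$ are the $G$-translates of $\F_p$. On $\F_p$ its arcs are the pairs $(v,v+t)$, $t\in T$. By Theorem \ref{groups}, $e)$, this component has automorphism group $\F_p\rtimes T$, which proves (F1).

In the second case take $Y=G/U$, where $U$ is the stabiliser in $\SL_2(q)$ of the basis vector $e_1$. Let $\Delta=\SL_2(q)/U=\F_q^2\setminus\{0\}$. If $\sigma$ fixes $e_1$ and $e_2$, then \eqref{fix} gives $\sigma v\in(v+\F_qe_1)\cap(v+\F_qe_2)=\{v\}$ for $v\in\Delta$. This proves (F1).

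In both cases, $\Delta$ contains $q+1$ points whose stabilisers meet pairwise trivially. So \eqref{coset} would give $q+1$ distinct elements in a coset of size $q$.

$d)$ Take $Y=G/K_1\sqcup G/K_2$ and $\Delta=\{K_1,K_2\}$, as in Definition \ref{tight}. Again (F1) is immediate. Since $G_\omega$ is $K_1$ or $K_2$, \eqref{coset} cannot hold.

$e)$ Write $A=L_1\times L_2$ with $|L_j|=q$. Take $X=G/H$, $Y=G/L_1\sqcup G/L_2$ and $\Delta=\{L_1,L_2,H\}$. Let $\sigma$ fix $L_1$ and $L_2$. As $A$ is semiregular on $X$, \eqref{fix} shows that $\sigma$ fixes $H$ and $gH$ for each $g\in S$. The colours of $(L_j,gL_j)$ and $(gL_j,gH)$ now show that the coset $\sigma(gL_j)$ lies in $L_jgL_j\subseteq gA$ and in $gHL_j$. Since $A\cap HL_j=L_j$, it equals $gL_j$. This proves (F1) and (F2).
\end{proof}

\subsection*{Covers}
The constant in Theorem \ref{main} requires constructions in which the large orbits are not duplicated.

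\begin{lemma}\label{quot}
Let $G$ act on a graph $\G$ with at most two vertex orbits, and let $N\trianglelefteq G$ act faithfully. Suppose that every automorphism of $\G$ preserving each $N$-orbit is induced by an element of $N$. Then $\alpha(G)\le|V(\G)|+O(\lambda|G:N|)$.
\end{lemma}

\begin{proof}
Take $X=V(\G)$ and $Y=G/N$. Colour $Y\times Y$ as the Cayley colour digraph of $G/N$, using at most $d(G)$ generators. Choose representatives $v_j$ of the $G$-orbits on $X$, and give the pairs $(gN,gv_j)$, $g\in G$, a new colour for each $j$. The other pairs receive one more colour.

A permutation preserving this structure acts on $Y$ as an element of $G$. If it is trivial on $Y$, then it preserves each $N$-orbit $Ngv_j$, and so is induced by $N$. As $G$ is faithful on $X\cup Y$, Lemma \ref{encode} applies.
\end{proof}

Let $N\trianglelefteq G$ be semiregular on a $G$-set $X$. An \emph{$N$-cover} is a $G$-invariant graph on $X$ with no edge inside an $N$-orbit, in which no vertex has two neighbours in the same $N$-orbit. An automorphism of an $N$-cover that preserves each $N$-orbit and fixes a vertex also fixes its neighbours. Thus a connected $N$-cover has the automorphism property required in Lemma \ref{quot}.

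Call a pair $\{v,v'\}$ of points in distinct $N$-orbits \emph{good} if its $G$-orbit is the edge set of an $N$-cover. A sufficient condition is that
\begin{equation}\label{good}
\text{the stabiliser of $\{Nv,Nv'\}$ in $G$ is $NG_{\{v,v'\}}$,}
\end{equation}
because the edges between $Nv$ and $Nv'$ are then the $N$-translates of $\{v,v'\}$.

\begin{lemma}\label{cover}
Join two $N$-orbits if there is a good pair between them. If the resulting graph is connected and $N\le\Phi(G)$, then $X$ carries a connected $N$-cover.
\end{lemma}

\begin{proof}
For each $G$-orbit of edges of this graph, choose one good pair above one edge. The $G$-translates of the chosen pairs form an $N$-cover whose components are permuted transitively by $N$. The stabiliser $G_0$ of a component therefore satisfies $NG_0=G$, and so $G_0=G$.
\end{proof}

\begin{proposition}\label{frattini}
Let $N\trianglelefteq G$ with $N\le\Phi(G)$, and let $H\le G$ with $H\cap N=1$.
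\begin{enumerate}[$a)$]
\item If $H$ is normal or $\gcd(|H|,|N|)=1$, then $\alpha(G)\le2|G:H|+O(\lambda|G:N|)$. If moreover $|N|$ is odd, the factor $2$ can be omitted.
\item If $H$ and $K$ have prime order $p$, $K\cap N=1$ and $HN\ne KN$, then $\alpha(G)\le2n/p+O(\lambda|G:N|)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we verify the hypothesis of Lemma \ref{cover} and apply Lemma \ref{quot}.

$a)$ If $H$ is normal, a cover for $G/H$ with trivial stabilisers is a cover for $G$. So we may assume that $\gcd(|H|,|N|)=1$. Let $X$ be $G/H$ if $|N|$ is odd, and two copies of $G/H$ otherwise. Take distinct $N$-orbits $O_1,O_2$, lying in different copies in the second case. It suffices to find a good pair between them.

Let $L$ be the stabiliser of $\{O_1,O_2\}$ and let $L_1$ be the subgroup preserving both orbits. Then $|L:L_1|\le2$, and $L=L_1$ if $|N|$ is even. The stabiliser in $L_1$ of any point of $O_1\cup O_2$ is a complement to $N$ in $L_1$. Hence $|L:N|$ is coprime to $|N|$. By the Schur--Zassenhaus theorem, $N$ has a complement $L_0$ in $L$, and $L_0\cap L_1$ fixes points $v\in O_1$ and $v'\in O_2$. If $L_0\le L_1$, then $\{v,v'\}$ satisfies \eqref{good}. Otherwise the pair $L_0v$ does.

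$b)$ If $HN$ and $KN$ are not conjugate, take $X=G/H\sqcup G/K$. Every pair $\{v,v'\}$ meeting both orbits has $NG_v\cap NG_{v'}=N$, so it is good. If they are conjugate, then $HN$ is not normal, and we take two copies of $G/H$. By \eqref{good}, a pair meeting both copies is good if it consists of the two copies of one coset, or if $NG_v\ne NG_{v'}$. These pairs form a connected graph, since $HN$ has at least two conjugates.
\end{proof}

\section{Proof of Theorem \ref{range}: the structure of $G$}

In this section, $x\ge4$ and $\alpha(G)\ge n/x$. We call a number \emph{small} if it is at most $\exp((\log x)^{O(1)})$, and a group small if its order is small. We prove a slightly more precise form of Theorem \ref{range}, $i)$.

\begin{proposition}\label{structure}
We have $d(G)=O(\log^4x)$, the number $s(G)$ is small, and one of the following holds:
\begin{enumerate}[\textup{(I)}]
\item $G$ has a normal metacyclic subgroup of prime-power order and small index;
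\item $G$ has a normal Sylow subgroup $P$ of prime order, and $|C_G(P):P|$ is small.
\end{enumerate}
Moreover, $G$ is $k$-tight for a small $k$.
\end{proposition}

\begin{proof}
\textbf{Step 1: excluded subgroups.}
Let $\rho$ be the largest rank of an abelian subgroup of prime-power order, and let $j=\lfloor\sqrt{\rho+1}\rfloor-1$, so that $j(j+2)\le\rho$. By Theorem \ref{groups}, $a)$ and $b)$, we have $d(G)=O(\rho^2)$. If $j\ge1$, apply Proposition \ref{local}, $b)$ with $j+2$ elementary abelian factors of rank $j$. This gives $2^j=O(xj\log^2(2j))$, so $j=O(\log x)$. Consequently $G$ and all its sections of prime-power order are generated by $\delta=O(\log^4x)$ elements.

Proposition \ref{local} now gives a number $\beta=x^{O(1)}$, $\beta\ge3$, with the following properties. We have $s(G)\le\beta$; there is no subgroup as in $a)$ or $c)$ of that proposition with $q>\beta$; and there is no subgroup $(C_q)^3$ with $q>\beta$ a prime power.

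It follows that in any nilpotent subgroup, the largest Sylow subgroup has index at most $\beta^3$. If that Sylow subgroup has order greater than $\beta$, its complement has order at most $\beta$. If it does not, and the nilpotent group has order greater than $\beta^3$, then some product of its Sylow subgroups has order in $(\beta,\beta^2]$, and its complement has order greater than $\beta$.

\smallskip
\textbf{Step 2: the layer $\mathrm E(G)$ is small.}
Non-abelian simple groups have even order, so $G$ has at most $\delta$ components. We use the classification of finite simple groups. An alternating component has degree $O(\delta)$, by its $2$-rank. Consider a component of Lie type, of rank $\ell$ over a field of order $p^f$. It has an elementary abelian $p$-section of rank at least a constant times $\ell f$, so $\ell f=O(\delta)$. If $p\ge5$, it contains $\SL_2(p)$ or $\mathrm{PSL}_2(p)$, and the latter contains $\F_p\rtimes T$ with $|T|=(p-1)/2$. Hence $p\le2\beta+1$, and the order $p^{O(\ell^2f)}$ of the component is small. Thus all components are small, and so is their product.

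\smallskip
\textbf{Step 3: reduction to one prime.}
Let $P=O_p(G)$ be a largest Sylow subgroup of the Fitting subgroup $F(G)$; if $F(G)=1$, take $p=2$. The normal subgroup $B=O_{p'}(F(G))\,\mathrm E(G)$ is small, and $PB=F^*(G)$. Put $D=C_G(P/\Phi(P))$ and $D_1=C_D(B)$.

The group $D_1/C_{D_1}(P)$ is a $p$-group, and $C_{D_1}(P)\le C_G(F^*(G))\le F(G)$. The $p'$-part of $C_{D_1}(P)$ lies in $B$, so it is central in $D_1$. Therefore $D_1$ is nilpotent and $D_1\le F(G)$. Hence
\[
k_0:=|D:P|\le|\Aut(B)|\,|F(G):P|\le|B|^{\log|B|}\beta^3
\]
is small. Fix a small number $k_1\ge\max\{k_0,\beta,4x\}$ that is large compared with $\lambda x$.

\smallskip
\textbf{Step 4: the case $p\le k_1$.}
Since $G/D$ embeds in $\GL_\delta(p)$, the index $|G:P|$ is small. By Theorem \ref{powerful}, $b)$, $P$ has a powerful characteristic subgroup $P_1$ of small index. Let $t$ be least with $p^t>\beta$, and put $R=P_1^{p^t}$ and $M=R^{p^{t-1}}$. By Theorem \ref{powerful}, $c)$ and $d)$, the group $\Omega_t(R)$ is abelian and has $\log_p|M:M^p|$ cyclic factors of order $p^t$. There are at most two such factors, by Step 1. So the powerful group $M$ is generated by two elements and is metacyclic. It is normal in $G$, and $|P_1:M|\le p^{2t\delta}$ is small. Thus (I) holds.

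\smallskip
\textbf{Step 5: the case $p>k_1$.}
If $|P|=p$, then $D=C_G(P)$, $|D:P|<p$ and $|G:D|$ divides $p-1$, so (II) holds. Assume that $|P|>p$.

Suppose that $P$ is not metacyclic. Then $|\Omega_1(P)|>p^2$, by Theorem \ref{groups}, $c)$. As $P$ contains no $(C_p)^3$, its centre is cyclic and $P$ is non-abelian. So $N=\Omega_1(Z(P))$ has order $p$ and lies in $P'\le\Phi(G)$. There are subgroups $H,K\ne N$ of order $p$ in $P$ with $HN\ne KN$. Proposition \ref{frattini}, $b)$ gives $\alpha(G)=O(\lambda n/p)$, contrary to the choice of $k_1$. Hence $P$ is metacyclic.

Every $p'$-subgroup $H$ satisfies $\alpha(G)\le2|G:H|+O(\lambda n/p)$. This follows from Proposition \ref{frattini}, $a)$ with $N=\Phi(P)$ if $\Phi(P)\ne1$, and from Proposition \ref{local}, $e)$ if $P\cong(C_p)^2$. By the choice of $k_1$, the error term is at most $n/2x$. So $|H|\le4x<p$.

The group $G/D$ embeds in $\GL_2(p)$. It does not contain $\SL_2(p)$, which has an element of order $p+1$. It therefore has a normal Sylow $p$-subgroup. Since $|D:P|<p$, Sylow's theorem shows that $G/P$ also has a normal Sylow $p$-subgroup, which is trivial because $P=O_p(G)$. Taking $H$ to be a complement to $P$, we get $|G:P|\le4x$. Thus (I) holds.

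\smallskip
\textbf{Step 6: tightness.}
In case (I), Definition \ref{tight}, $a)$ holds with a small $k$. In case (II), choose a cyclic $p'$-subgroup that maps onto $G/C_G(P)$, and let $R$ be its largest Sylow subgroup. Then $|G:PR|\le k_0\beta^3$ and $|C_R(P)|\le k_0$. If $C_R(P)\ne1$, then Definition \ref{tight}, $b)$ holds with a small $k$. Otherwise $R$ embeds in $\F_p^\times$, and Step 1, applied to its subgroup of squares, gives $|R|\le2\beta$. In that case (I) holds.
\end{proof}

\section{Proof of Theorem \ref{main}: the upper bounds}

The groups in Theorem \ref{main}, $iii)$ are non-abelian of prime-power order, and are not among the exceptions of \cite[Theorem 1]{Del}. So they satisfy $\alpha(G)\le n$. We next treat $W_r$, then the $2$-groups with a large cyclic normal subgroup, and then the general case.

In $G=W_r$, put $z=y^{2^{r-1}}$, $i=y^{2^{r-2}}$ and $h=w^2i$. Then $h$ is an involution with $h^w=hz$. The subgroup $E=\la z,h\ra$ is normal, and $C=\la y\ra\times\la h\ra$ has index $2$.

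\begin{lemma}\label{Wup}
We have $\alpha(W_r)\le\frac34|W_r|+O(1)$.
\end{lemma}

\begin{proof}
Let $H=\la h\ra$. On $G/H\sqcup G/E$, join $gH$ to $gyH$, $gE$ and $gwE$, for every $g\in G$. The sets $C/H$ and $wC/H$ induce cycles. Let $\sigma$ be an automorphism preserving each orbit of $\la y^4\ra E$. It preserves positions modulo $4$ on both cycles, so it acts on them as elements $a,b\in\la y^4\ra$.

Each vertex of $G/H$ has exactly one neighbour in $C/E$ and one in $wC/E$. Since $wE$ is adjacent to both $H$ and $wH$, we get $awE=\sigma(wE)=bwE$. Hence $a^{-1}b\in\la z\ra$. The element $h$ acts trivially on $C/H$ and as $z$ on $wC/H$. So $\sigma$ agrees with $a$ or $ah$ on $G/H$, and hence everywhere. Apply Lemma \ref{quot} to $\la y^4\ra E$, which has index $8$.
\end{proof}

\begin{proposition}\label{two}
Let $G$ be a $2$-group with a cyclic normal subgroup $U\le\Phi(G)$ of order at least $16$. If $G$ is not as in Theorem \ref{main}, $ii)$--$iv)$, then
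\begin{equation}\label{half}
\alpha(G)\le n/2+O(\lambda|G:U|).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that \eqref{half} is not given by any of the constructions below. Let $U=\la a\ra$ and $N=U^4$. Let $i\in N$ have order $4$, and put $z=i^2$, $G^+=C_G(i)$ and $G^-=G\setminus G^+$. An element of $G^-$ acts on $U$ as a power $e\equiv3\pmod4$, so its centraliser in $U$ is $\la z\ra$. For every $g\in G$,
\begin{equation}\label{square}
(ga)^2=g^2a^ga,\qquad\text{and}\qquad a^ga\in N\iff g\in G^-.
\end{equation}

A dihedral group is the automorphism group of a cycle of length $n/2$. So by Theorem \ref{groups}, $d)$, we may assume that $G$ has a normal four-subgroup. It then has one containing $z$. Let $E=\la z,h\ra$ be any such subgroup, and let $C=C_G(E)$. Then $|G:C|\le2$, $U\le C$ and $N\le\Phi(C)$.

\smallskip
\textbf{Step 1.} \emph{One of the following holds:}
\begin{itemize}
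\item[(Q)] $C\cap G^-\ne\emptyset$, and $u^2=z$ for all $u\in C\cap G^-$;
\item[(W)] $C=G^+\ne G$, and $w^2\in ih\la z\ra$ for all $w\notin C$.
\end{itemize}

Put $H=\la h\ra$, let $T=C/H$ act regularly on itself, and identify $U$ with its image in $T$. For $t\in T\setminus N$, the pair $\{1,t\}$ is good if $t^2\notin N$ or $t^2=1$. Let $T_0$ be generated by these elements $t$ and by $N$. Note that $a\in T_0$.

Suppose that $T_0\ne T$. For $t\notin T_0$, both $t^2$ and $(ta)^2$ lie in $N\setminus\{1\}$. By \eqref{square}, $t$ inverts $i$. As $t$ centralises $t^2$, we get $t^2=z$. Thus $T_0=C_T(i)$, the set $C\cap G^-$ is non-empty, and its elements have squares in $zH$. If this happens for both $H=\la h\ra$ and $H=\la hz\ra$, then (Q) holds.

We may therefore assume that $T_0=T$. By Lemma \ref{cover}, $C/H$ carries a connected $N$-cover. If $C=G$, then Lemma \ref{quot} gives \eqref{half}. So $C\ne G$.

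Suppose that some $w\notin C$ has $w^2\notin NE\setminus E$. Place the cover on $C/H$ and its translate on $wC/H$, and add the $G$-orbit of the edge $\{H,wH\}$. The orbits of $NE$ on $G/H$ are those of $N$. An automorphism preserving each of them acts on each half as an element of $N$. We may assume that it is trivial on $C/H$ and acts as $v\in N$ on $wC/H$. Then $\{H,vwH\}$ is an edge, so $vw\in Ew\cup Ew^{-1}$. By the choice of $w$, this forces $v\in N\cap E=\la z\ra$. So the automorphism is induced by $1$ or $h$. Since $H$ is core-free, Lemma \ref{quot} applies to $NE$ and gives \eqref{half}.

Hence $w^2\in NE\setminus E$ for all $w\notin C$. Applying \eqref{square} to $w$ and $wa$, we obtain $w\in G^-$. Thus $C=G^+$. Write $w^2=vh^j$ with $v\in N\setminus\la z\ra$ and $j\in\{0,1\}$. As $w$ centralises $w^2$, we have $v^{e-1}=z^j$ with $e\equiv3\pmod4$. So $v$ has order $4$ and $j=1$, which is (W).

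\smallskip
From now on, choose $E$ to be central if $Z(G)$ is not cyclic.

\smallskip
\textbf{Step 2: case (W).}
For $w\notin C$ and $g\in C$, we have $g^wg=w^{-2}(wg)^2\in\la z\ra$. So every $w\notin C$ inverts $C/\la z\ra$. This group is therefore abelian, and its subgroups are normal in $G/\la z\ra$.

If $C$ had an involution $h'\notin E$, then $\la z,h'\ra$ would be normal. Neither (Q) nor (W) could hold for it, because all squares of elements of $G^-$ lie in $ih\la z\ra$. This contradicts Step 1. So $E$ contains all involutions of $C$.

Let $g\in C$ with $g^2\in E$. Then $w$ centralises $g^2$, so $g^2\in\la z\ra$. Hence $g$ or $gi$ has square $1$, and $g\in\la i\ra E$. Thus the abelian group $C/E$ has only one involution and is cyclic. It follows that $C=\la y\ra E$ is abelian. Since $z\in\Phi(C)=\la y^2\ra$, we have $C=\la y\ra\times\la h\ra$. Replacing $y$ by $yh$ if necessary, we get $y^w=y^{-1}$. As $w^4=z$ and $w^2\notin\la y\ra$, we conclude that $G\cong W_r$ for some $r$, which was excluded.

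\smallskip
\textbf{Step 3: case (Q).}
Let $B=C\cap G^+$ and $u\in C\cap G^-$. For $g\in B$, the equality $(ug)^2=u^2$ gives $g^u=g^{-1}$. So $B$ is abelian, and its subgroups are normal in $C$. By \cite[Lemma 4.3]{Del}, we can write $B=\la y\ra\times K_0$ with $z\in\la y\ra$. Here $K_0\ne1$, since $E\le B$.

If $|K_0|=2$, then $C=\la y,u\ra\times K_0\cong Q_{2^r}\times C_2$. Either $G=C$, or $|G:C|=2$ and $Z(G)$ is cyclic. Both were excluded. So $K_0$ has a subgroup $K$ of order $4$. If $C=G$, then Proposition \ref{frattini}, $a)$, with the normal subgroup $K$ as stabiliser, gives \eqref{half}.

Finally, let $w\notin C$. Now $Z(G)$ is cyclic, so $K$ is core-free. Place the graph of Theorem \ref{graphs}, $b)$ for the non-abelian group $C/K$ on $(C/K)\times\{1,2\}$, and its translate on $(wC/K)\times\{1,2\}$. Add the $G$-orbit of the edge $\{(K,1),(wK,2)\}$. An automorphism preserving each $C$-orbit acts on the two halves as elements $c_1,c_2\in C$. The image of the added edge is one of its translates, so $c_1K=gK$ and $c_2wK=gwK$ for some $g\in C$. Since $K\trianglelefteq C$, the automorphism is induced by $g$. Lemma \ref{quot}, applied to $C$, gives \eqref{half}.
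\end{proof}

\begin{lemma}\label{matrix}
Let $G$ be a $p$-group with a normal subgroup $A\cong(C_{p^t})^2$, and let $|G:C_G(A)|=p^e$, where $t>e+2$. If $p$ is odd, assume that $\Omega_1(A)$ is central. Then $s(G)\ge p^{t-e-2}$.
\end{lemma}

\begin{proof}
Let $G$ act on $A$ by matrices over $\mathbb Z/p^t$. Its action on $\Omega_j(A)$ is the reduction modulo $p^j$. By the binomial theorem, a matrix of order dividing $p^e$ that is congruent to $1$ modulo $p$ (modulo $4$ if $p=2$) is congruent to $1$ modulo $p^{t-e}$. For odd $p$, it follows that $\Omega_{t-e}(A)$ is central, and we are done.

Let $p=2$ and $G_0=C_G(\Omega_1(A))$, so that $|G:G_0|\le2$. Write the matrix of $g\in G_0$ as $1-2\pi_g$. Squares and commutators in $G_0$ are congruent to $1$ modulo $4$, and hence modulo $2^{t-e}$. So the $\pi_g$ induce commuting idempotents on $A_1=\Omega_{t-e-2}(A)$, and these are permuted by $G$.

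If one of them, $\pi$, is not $0$ or $1$, then all lie in $\{0,1,\pi,1-\pi\}$. So $G$ permutes the image and kernel of $\pi$, which are cyclic direct factors of $A_1$. Otherwise $G_0$ acts on $A_1$ by $\pm1$. If $G=G_0$, any two complementary cyclic factors are normal. If $g\notin G_0$, then $g$ is non-trivial modulo $2$, so $A_1$ has a basis $v,gv$. Then $G$ permutes $\la v\ra$ and $\la gv\ra$.
\end{proof}

\begin{proposition}\label{upper}
If $G$ is not as in Theorem \ref{main}, $ii)$--$iv)$, then $\alpha(G)\le\frac23n+O(1)$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of such groups with $\alpha(G)-\frac23n\to\infty$, and then $n\to\infty$. We pass to subsequences freely, so that each parameter is bounded or tends to infinity. Proposition \ref{structure}, with $x=4$, shows that $\lambda$ and $s(G)$ are bounded and that (I) or (II) holds. In case (I), Lemma \ref{meta} gives a normal $p$-subgroup $M$ of bounded index and an integer $b$. We reach a contradiction in each of three cases.

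\smallskip
\textbf{Case 1:} (II) holds, or (I) holds with $|M|=p$.

Here $G$ has a normal Sylow subgroup $P$ of prime order $p\to\infty$, and $C_G(P)=P\times K$ with $|K|$ bounded. Identify $G/C_G(P)$ with a subgroup $T$ of $\F_p^\times$.

If $T=1$, then $G=P\times K$, and $|K|\ge3$ because $G$ is not $C_p$ or $C_{2p}$. Theorem \ref{graphs}, $c)$ and Lemma \ref{quot}, with $N=P$, give $\alpha(G)\le2p+O(1)\le\frac23n+O(1)$.

If $T\ne1$ and $K\ne1$, then $G/K$ has trivial centre, so Theorem \ref{graphs}, $a)$ applies to it. Lemma \ref{quot}, with $N=P$, gives $\alpha(G)\le n/2+O(n/p)$.

If $T\ne1$ and $K=1$, then $G=\F_p\rtimes T$, and $|T|$ is bounded by Proposition \ref{local}, $c)$. For $|T|=2$, use the $p$-cycle. For $|T|\ge3$, take two copies of $\F_p$. On the first put the Cayley graph with connection set $T\cup-T$. Join $v$ in the second copy to the set $v+T$ in the first. By Theorem \ref{groups}, $e)$, an automorphism preserving both copies acts on the first as an affine map, with multiplier $m$, say. The sum of $v+T$ is $|T|v$, so the automorphism acts on the second copy by the same map, and $mT=T$. These automorphisms therefore form $G$. Lemma \ref{encode}, with $Y$ a single point whose colours distinguish the copies, gives $\alpha(G)\le2p+O(1)\le\frac23n+O(1)$.

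\smallskip
\textbf{Case 2:} (I) holds, $|M|>p$, and $p^b$ is bounded.

By Lemma \ref{meta}, $G$ has a cyclic normal $p$-subgroup $A$ of bounded index, with $|A|\ge p^2$. Put $N=A^p\le\Phi(G)$. Then $|G:N|=O(p)=o(n)$.

Suppose that $G$ has a subgroup of prime order different from $p$. Proposition \ref{frattini}, $a)$ gives $\alpha(G)\le n/2+o(n)$ if $p$ is odd, and $\alpha(G)\le\frac23n+O(1)$ if $p=2$. So $G$ is a $p$-group. It is not cyclic, so $p\le|G:A|$ is bounded, and $|G:N|$ is bounded. For $p=2$, apply Proposition \ref{two} with $U=N$.

For odd $p$, there is a subgroup $H\not\le N$ of order $p$. If some element of order $p$ lies outside $HN$, then Proposition \ref{frattini}, $b)$ gives $\alpha(G)\le2n/p+O(1)$. Otherwise $\Omega_1(G)\le HN$. An automorphism of $A$ of order $p$ centralises $N$, so $HN=H\times N$ and $\Omega_1(G)\cong(C_p)^2$. This subgroup is central, because $G$ is not as in $iii)$. Hence $H$ is normal, and Proposition \ref{frattini}, $a)$ gives $\alpha(G)\le n/p+O(1)$.

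\smallskip
\textbf{Case 3:} (I) holds and $p^b\to\infty$.

Put $t=\max\{1,\lfloor b/2\rfloor\}$ and $A=\Omega_t(M)\cong(C_{p^t})^2$. Then $p^t\to\infty$. If some subgroup of prime order is not contained in $M$, then Proposition \ref{local}, $e)$ gives $\alpha(G)\le n/2+o(n)$. So $G$ is a $p$-group with $\Omega_1(G)=\Omega_1(M)\cong(C_p)^2$. For odd $p$ this subgroup is central, as before, and so $p\le s(G)$. Thus $p$ is bounded and $t\to\infty$.

If $|M'|$ is bounded, then $M$ centralises $A$, by Lemma \ref{meta}. Lemma \ref{matrix} then contradicts the boundedness of $s(G)$. So $U=(M')^p\le\Phi(G)$ is a cyclic normal subgroup with $|U|\to\infty$. For $p=2$, apply Proposition \ref{two}. For odd $p$, apply Proposition \ref{frattini}, $a)$ with $N=U$ and a central subgroup $H\not\le U$ of order $p$. In both cases $\alpha(G)\le n/2+o(n)$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{range}: the lower bounds}

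In this section $G=\Aut(\G)$ and $V=V(\G)$. A permutation of $V$ that maps every unordered pair into its own $G$-orbit belongs to $G$. We use this to produce unwanted automorphisms when $V$ is too small. The first lemma is an application of Wielandt's dissection argument \cite{Wie}.

\begin{lemma}\label{dissect}
Let $A\cong(C_{p^t})^2$ be normal in $G$, where $t=2u+1$, and let $q=p^{u+1}$. Suppose that every stabiliser $A_v$ contains an element of order $p^t$. Then $G$ contains $(C_q)^3$, or $G$ permutes two cyclic subgroups of $A$ of order $q$ with trivial intersection.
\end{lemma}

\begin{proof}
Each $A/A_v$ is cyclic. If its order is at least $q$, label $v$ by the unique subgroup $A_vA^q$ of index $q$ containing $A_v$. Labels are constant on $A$-orbits. Let $v$ have label $L$, and let $v'$ have a different label or none. Then $|A:A_vA_{v'}|\le p^u$, so $A^{p^u}\le A_vA_{v'}$. Hence any $a\in A^{p^u}$ acts on $v$ like some element of $A_{v'}$. The permutation that acts as $a$ on the vertices labelled $L$ and fixes all other vertices is therefore in $G$.

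Call $v$ \emph{full} if $|A:A_v|=p^t$. If $L$ labels a full vertex, then $a$ can be chosen so that this permutation has order $q$. Three such labels give a subgroup $(C_q)^3$.

Suppose that the full vertices have at most two labels. For full $v$ with label $L$, the group $A_v$ is cyclic of order $p^t$, and $L^{p^u}=A_v^{p^u}$ is cyclic of order $q$. There are at most two of these subgroups, and $G$ permutes them. The group $\Omega_1(A)$ acts faithfully and moves only full vertices. So there are full vertices $v,v'$ with $A_v\cap A_{v'}=1$, and the two subgroups meet trivially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}, $ii)$]
Suppose that Definition \ref{tight}, $a)$ holds, and put $m=16k$. Lemma \ref{meta} gives a normal $p$-subgroup $M$ of index at most $m$, and an integer $b$. Choose $u\ge0$ with $p^u\le m<p^{u+1}$, and put $t=2u+1$.

If $b=0$, or if $u\ge1$ and $b<2t$, then $p^b\le m^5$. So $G$ has a cyclic $p$-subgroup of index at most $m^6$. This subgroup has a regular orbit, and $|V|\ge n/m^6$.

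Otherwise $A=\Omega_t(M)\cong(C_{p^t})^2$. Both conclusions of Lemma \ref{dissect} are impossible, because $q=p^{u+1}$ exceeds both $|G:M|$ and $s(G)$, and $M$ is metacyclic. So some $M_v$ has no element of order $p^t$. Then $|M_v|\le|\Omega_{2u}(M)|\le m^4$, and $|V|\ge n/m^5$.

Now suppose that Definition \ref{tight}, $b)$ holds, and put $M=PR$. Let $V_1$ be the set of vertices fixed by $P$, and let $V_2=V\setminus V_1\ne\emptyset$. For $v\in V_2$, the group $M_v$ is $P$-conjugate to a subgroup of $R$. Let $R_0$ be the smallest subgroup of $R$ arising in this way. It suffices to show that $|R_0|\le k^2$, since then $|V|\ge n/k^3$.

Assume that $R_0\ne1$. Its subgroup of prime order lies in $C_R(P)$, so it is central in $M$ and fixes $V_2$ pointwise. Hence $R_0$ is faithful on $V_1$. For $g\in R_0$, let $\sigma_g$ act as $g$ on $V_1$ and trivially on $V_2$. Each vertex of $V_2$ is fixed by a $P$-conjugate of $g$, and this conjugate acts as $g$ on $V_1$. Therefore $\sigma_g\in G$. The $\sigma_g$ form a group of order $|R_0|$. Its intersection with $M$ lies in the kernel of $M$ on $V_2$. That kernel is normal and meets $P$ trivially, so it lies in $C_R(P)$. Hence $|R_0|\le|G:M|\,|C_R(P)|\le k^2$.
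\end{proof}

The next lemma adapts the automorphism used for dicyclic groups in \cite[Lemma 5.1]{Del}.

\begin{lemma}\label{twist}
Let $B<D\le G$ with $|D:B|=2$. Let $z\in B$ be a central involution of $G$ with $u^2=z$ for all $u\in D\setminus B$. Let $O=Dv_0$ be an orbit with $D_{v_0}\le B$, and suppose that $z\in G_vG_{v'}$ whenever $v\notin O$ and $v'\in O$. Then the permutation $\sigma$ that acts as $z$ on $O\setminus Bv_0$ and fixes all other vertices is in $G$.
\end{lemma}

\begin{proof}
We need only consider pairs $\{v,v'\}$ with $v'\in O\setminus Bv_0$ and $v\notin O\setminus Bv_0$. If $v\notin O$, then some element of $G_v$ maps $v'$ to $zv'$. If $v\in Bv_0$, then $v'=uv$ with $u\in D\setminus B$, and $zu\{v,v'\}=\{zv',v\}$.
\end{proof}

\begin{proposition}\label{equal}
If $G$ is as in Theorem \ref{main}, $iii)$, then $|V|\ge n$.
\end{proposition}

\begin{proof}
Suppose that $|V|<n$, so that no orbit is regular.

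In the first family, every vertex stabiliser meets $A=\Omega_1(G)\cong(C_p)^2$ non-trivially. Since $G$ contains no $(C_p)^3$, Lemma \ref{dissect}, with $u=0$, shows that $G$ permutes two subgroups of order $p$. As $|G|$ is odd, both are normal, and hence central. So $A$ is central, a contradiction.

In the other two families, let $D$ be the subgroup $Q_{2^r}$ or $Q_{2^r}\times C_2$ of index $2$, respectively. Let $z$ be the involution of $Q_{2^r}$. It is the only involution that is a square in $D$, so it is central in $G$. Let $B$ be a cyclic subgroup of index $2$ in $Q_{2^r}$, multiplied by $C_2$ in the third family. In the semidihedral case, no involution outside $D$ centralises $B$. The same holds in the third family, because $B$ contains $Z(D)$ and $C_G(Z(D))=D$.

A subgroup $S$ not containing $z$ has order at most $2$. Indeed, $S\cap D$ is trivial, or is generated by an involution $h\in Z(D)\setminus\la z\ra$; in the latter case $S\le C_G(h)=D$. Hence exactly one orbit $X$ is moved by $z$, and $|X|=n/2$. Take $v_0\in X$ and put $S=G_{v_0}$.

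If $S\not\le D$, then $D$ is regular on $X$, and Lemma \ref{twist} applies with $O=X$. The resulting $\sigma\ne1$ fixes $Bv_0$ pointwise. So $\sigma$ generates $S$, and $B$ centralises $S$, a contradiction.

If $S=\la h\ra\le D$, put $O=Dv_0$. The stabilisers are $\la h\ra$ on $O$ and $\la hz\ra$ on $X\setminus O$, and they contain $z$ outside $X$. So Lemma \ref{twist} applies again. Now $\sigma\ne1$ lies in $\la h\ra\cap\la hz\ra=1$, a contradiction.
\end{proof}

\begin{proposition}\label{Wlow}
If $G=W_r$, then $|V|\ge\frac34n$.
\end{proposition}

\begin{proof}
We use the notation introduced before Lemma \ref{Wup}. Every element outside $C$ has its square in $ih\la z\ra$. Hence every element outside $E$ has a power in $iE$, and the square of that power is $z$. In particular, a subgroup not containing $z$ lies in $E$ and has order at most $2$.

Suppose that $|V|<\frac34n$. Then exactly one orbit $X$ is moved by $z$, and $|X|=n/2$. Write $X=X_1\cup X_2$, where the stabilisers are $\la h\ra$ on $X_1$ and $\la hz\ra$ on $X_2$. Every other orbit has size less than $n/4$. So for $v\notin X$, the stabiliser $G_v$ is not contained in $E$, and it contains $i$ or $ihz$.

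Let $\sigma$ act as $i$ on $X_2$ and fix all other vertices, and let $v'\in X_2$. If $v\notin X$, then $i$ or $ihz$ maps $\{v,v'\}$ to $\{v,iv'\}$. If $v\in X_1$, write $v'=gv$ with $g\notin C$. Then $g\{v,v'\}=\{v',i^{\pm1}v\}$. Applying $i^{\mp1}$, and then $h$ if necessary, we obtain $\{v,iv'\}$. Therefore $\sigma\in G$. But $\sigma$ has order $4$ and fixes a vertex whose stabiliser has order $2$, a contradiction.
\end{proof}

Finally, let $G=C_{3p}$ with $p\ge5$, and suppose that $|V|<2p$. A generator $g$ of the subgroup $C_p$ then has a single non-trivial cycle, which is a $G$-orbit. The permutation that reflects this cycle and fixes all other vertices is an automorphism of $\G$. It does not commute with $g$, a contradiction. Hence $\alpha(C_{3p})\ge2p$. Together with Section 5 and Propositions \ref{equal} and \ref{Wlow}, this completes the proof of Theorem \ref{main}. \qed

\end{document}
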